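\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{{\rm I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}
\title[Factorizations for integral functionals]{Wiener--Hopf factorizations for integral functionals of L\'evy processes}
\author{Claude}
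\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponential functional of a L\'evy process $\xi$ is known to be an independent product of two variables, one for each ladder height process. We replace the exponential by a non-decreasing function $V$. For every $\xi$ which is killed or drifts to $-\infty$, and every such $V$ for which $\int V(x+\xi_t)dt$ converges, the Laplace transform of this integral is the mean of a square integrable Riemann function of two independent ladder height processes $H^+$ and $H^-$. This covers $\int e^{\xi_{t-}}d\eta_t$ for every independent subordinator $\eta$. We then ask when averaging over $H^+$ produces a positive random function $X$, so that
\[\int V(x+\xi_t)\,dt\eqd\int X(x+H^-_t)\,dt.\]
We show that this happens for infinite-dimensional families of integrands and of processes with two-sided jumps. In the absence of positive jumps it happens exactly when $V$ comes from a branching mechanism, and $1/X$ is then a conditioned continuous-state branching process. Only for exponentials does it happen for all L\'evy processes.
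\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\xi$ be a real L\'evy process issued from $0$ and let $\zeta$ be an independent exponential time of rate $q\geq0$. If $q=0$, so that $\zeta=\infty$, we assume that $\xi$ drifts to $-\infty$. This paper concerns the law of
\[\I^V_\xi(x)=\int_0^\zeta V(x+\xi_t)\,dt,\qquad x\in\R,\]
where $V\geq0$ is non-decreasing. The choice $V=\exp$, $x=0$ gives the exponential functional $\I_\xi$.

Write $\E[e^{z\xi_t};t<\zeta]=e^{t\Psi(z)}$ for $z\in i\R$. The Wiener--Hopf factorization \cite[Chapter VI]{B} states that
\begin{equation}\label{wh}
\Psi=-\phi_+\phi_-,\qquad \phi_\pm(z)=-k_\pm\pm\delta_\pm z+\int_0^\infty(e^{\pm zy}-1)\mu_\pm(dy),
\end{equation}
where $\phi_\pm$ are the exponents of the ladder height processes, $k_+>0$ and $k_+k_-=q$. We realize these processes as an unkilled subordinator $H^+$ and the negative $H^-$ of an unkilled subordinator, run until exponential times $\zeta_\pm$ of rates $k_\pm$. The four objects $H^\pm,\zeta_\pm$ are \emph{independent}. The potential operators $\U g(x)=\E\int_0^\zeta g(x+\xi_t)dt$ and $\U_\pm g(x)=\E\int_0^{\zeta_\pm}g(x+H^\pm_t)dt$ satisfy
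\begin{equation}\label{pot}
\U=\U_+\U_-,
\end{equation}
see \cite[Section 1.1]{AR}. For $q>0$ this is just the Fourier inverse of \eqref{wh}. Let $\mathcal P$ be the set of measures on $(0,\infty)$ with a non-increasing density.

Pardo, Patie and Savov \cite{PPS} proved that
\begin{equation}\label{pps}
\I_\xi\eqd \I_{H^-}\times \I_Y,
\end{equation}
where $\times$ denotes an independent product and $Y$ is the spectrally positive process with exponent $z\phi_+(z)$. They assumed $q=0$, $\mu_+\in\mathcal P$ and some further conditions. Patie and Savov relaxed these hypotheses in \cite{PS12} and removed them in \cite[Theorem 2.22]{PS18}, where $\I_Y$ is replaced by a variable whose law depends on $\phi_+$ only. Arista and Rivero \cite{AR} gave another proof and split that variable further. See \cite[Section 3.2.3]{MS} for a recent account.

Thus no condition on $\xi$ is left. The integrand, however, is always the exponential. The proofs rest on the recurrence $\E[\I_\xi^z]=-z\E[\I_\xi^{z-1}]/\Psi(z)$, or on an equivalent equation for the density, and both are particular to it. For other integrands there are finiteness criteria \cite{EM} and, for one-sided jumps, results based on scale functions \cite{LZ,NP,Vid}. We know of no general counterpart of \eqref{pps}. Our aim is to provide one.

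The product in \eqref{pps} will be replaced by the following pairing. For a bounded non-decreasing path $a$ on $[0,S)$, $S<\infty$, and a non-increasing path $b$ on $[0,T)$, $T\leq\infty$, put
\begin{equation}\label{J}
\J_V(a,b)=1+\sum_{n\geq1}(-1)^n\int_{0<s_1<\dots<s_n<S}\ \int_{0<t_1<\dots<t_n<T}\ \prod_{i=1}^nV(a_{s_i}+b_{t_i})\,ds_i\,dt_i.
\end{equation}
The $n$th integral is at most $\big(S\int_0^TV(\sup a+b_t)dt\big)^n/n!^2$. The series is the Riemann function of the hyperbolic equation $\partial_s\partial_tu=-V(a_s+b_t)u$. As arguments of $\J_V$, the processes $H^\pm$ are understood to be restricted to $[0,\zeta_\pm)$.

\begin{theorem}\label{T1}
Let $V:\R\to[0,\infty)$ be non-decreasing and right-continuous, and assume that
\begin{equation}\label{H}
\U_-V(x)<\infty\quad\text{for all }x\in\R.
\end{equation}
Then, for every $x$, the integral $\I^V_\xi(x)$ is a.s.\ finite, $\E[\J_V(H^+,x+H^-)^2]\leq1$, and
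\begin{equation}\label{main}
\E\Big[e^{-\lambda \I^V_\xi(x)}\Big]=\E\big[\J_{\lambda V}(H^+,x+H^-)\big],\qquad\lambda\geq0.
\end{equation}
If $q>0$ then, more generally, for every bounded Borel function $f$,
\begin{equation}\label{mainf}
\E\Big[e^{-\I^V_\xi(x)}f(x+\xi_\zeta)\Big]=\E\Big[\J_V(H^+,x+H^-)f\big(x+H^+_{\zeta_+}+H^-_{\zeta_-}\big)\Big].
\end{equation}
If \eqref{H} fails, then $\I^V_\xi(x)=\infty$ a.s.\ for every $x$.
\end{theorem}

For $V=0$, formula \eqref{mainf} is \eqref{wh}. For $V=\exp$, formula \eqref{main} yields \eqref{pps}, see Corollary \ref{C1}. Formally, \eqref{main} is Kac's moment formula combined with \eqref{pot}. But the integral may have no finite moments, and the series cannot in general be integrated term by term. The point is the $L^2$ bound, which comes from an energy inequality.

Identity \eqref{pps} can also be read as $\I_\xi\eqd\int X(H^-_t)dt$ with the random function $X(y)=\I_Ye^y$. Theorem \ref{T1} indicates what should play this role in general. Let $\V$ be the set of continuous non-decreasing functions $V:\R\to(0,\infty)$ which are integrable at $-\infty$. They satisfy \eqref{H}, because the potential measure of $H^-$ is uniformly bounded on intervals of unit length.

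\begin{definition}\label{D}
Let $V\in\V$. An \emph{ascending factor} of $(\phi_+,V)$ is a measurable $(0,\infty)$-valued process $(X(y))_{y\in\R}$ such that
\begin{equation}\label{af}
\E[\J_V(H^+,b)]=\E\Big[\exp\Big(-\int_0^TX(b_t)\,dt\Big)\Big]
\end{equation}
for every $T<\infty$ and every non-increasing path $b$ on $[0,T)$ with finitely many values.
\end{definition}

By a \emph{branching mechanism} we mean a function $\psi$ on $[0,\infty)$ such that $\psi(0)=0$ and $\psi'$ is a non-zero Bernstein function. These are the mechanisms of the critical and subcritical continuous-state branching processes, see \cite{BRY} and \cite[Chapter 12]{K}. We consider three hypotheses.

\begin{description}
\item[E] $V(x)=ce^{\beta x}$ with $c,\beta>0$, and $\phi_+$ is arbitrary.
\item[SD] $V(x)=e^{\beta x}/\ell(e^x)$, where $\beta>0$ and $\ell$ is the Laplace transform of a self-decomposable law on $[0,\infty)$, and
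\begin{equation}\label{sd}
-\phi_+(-s)=c\exp\Big(\int_\gamma^{\gamma+\beta}\frac{\Gamma'(s+a)}{\Gamma(s+a)}\varrho(a)\,da\Big),\qquad s\geq0.
\end{equation}
Here $c,\gamma>0$, and $\varrho\geq0$ is a Borel function which vanishes outside $[\gamma,\gamma+\beta]$ and satisfies $\sum_{n\in\mathbb Z}\varrho(a+n)\leq1$ for all $a$.
\item[CB] $\phi_+(z)=z-\gamma$ with $\gamma>0$, and $V(x)=\psi\big(\int_{-\infty}^xV\big)$ for a branching mechanism $\psi$.
\end{description}
Up to normalization, $\phi_+(z)=z-\gamma$ means that $\xi$ has no positive jumps and is not non-increasing. Two-sided examples of \textbf{SD} are given in Corollary \ref{C3}.

\begin{theorem}\label{T2}
Let $V\in\V$.
\begin{enumerate}
\item Under each of \textbf{E}, \textbf{SD} and \textbf{CB} there is an ascending factor $X$, with uniquely determined finite-dimensional laws. For every $\xi$ with ascending exponent $\phi_+$ and every $x\in\R$,
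\begin{equation}\label{law}
\int_0^\zeta V(x+\xi_t)\,dt\eqd\int_0^{\zeta_-}X(x+H^-_t)\,dt,
\end{equation}
where $X$ is independent of $(H^-,\zeta_-)$.
\item If $\phi_+(z)=z-\gamma$ and an ascending factor exists, then \textbf{CB} holds.
\item If an ascending factor exists for every $\phi_+$ with $\mu_+\in\mathcal P$, then $V(x)=ce^{\beta x}$.
\end{enumerate}
\end{theorem}

In the case \textbf{CB} the factor is explicit, and we can also allow $V$ to explode. Given a branching mechanism $\psi$, let $\chi$ be a primitive of $1/\psi$ on $(0,\infty)$. Then $\chi(0+)=-\infty$. Put $x_*=\chi(\infty)\leq\infty$ and $v=\chi^{-1}$. Let $V=v'=\psi(v)$ on $(-\infty,x_*)$ and $V=\infty$ on $[x_*,\infty)$. Hypothesis \textbf{CB} corresponds to $x_*=\infty$.

\begin{theorem}\label{T3}
Let $\psi$ be a branching mechanism and $\gamma>0$. There is a non-negative c\`adl\`ag process $(Z_y)_{y<x_*}$, unique in law, such that for every $s\geq0$
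\[M^s_y=\exp\big(-(v(y+s)-v(y))Z_y\big),\qquad y<x_*-s,\]
is a martingale with mean $e^{-\gamma s}$. It is a space-time $h$-transform of the branching process with mechanism $\psi$. For every $\xi$ with $\phi_+(z)=z-\gamma$ and every $x<x_*$,
\begin{equation}\label{cb}
\int_0^\zeta V(x+\xi_t)\,dt\eqd\int_0^{\zeta_-}\frac{dt}{Z_{x+H^-_t}}
\end{equation}
as variables in $[0,\infty]$, where $Z$ is independent of $(H^-,\zeta_-)$.
\end{theorem}

\begin{remark}
Identity \eqref{law} in the case \textbf{E} is the theorem of \cite{PS18}, and only its proof here is new. We also point out what is not settled. We do not know whether Theorem \ref{T1} holds without the monotonicity of $V$. Parts (2) and (3) of Theorem \ref{T2} concern ascending factors, that is, factorizations which hold path by path in $H^-$. They do not exclude that \eqref{law} holds for some $X$ which violates \eqref{af}.
\end{remark}

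\begin{remark}
Series of the form \eqref{J} also occur as signature kernels in rough path theory \cite{Sal,FH}. The computation with negative exponentials in the case \textbf{E} goes back to Bertoin and Yor \cite{BY}. The case \textbf{CB} exploits the Laplace duality of branching processes, for which see \cite{FV}.
\end{remark}

Section \ref{S2} lists some consequences, which are proved in Section \ref{S5}. Section \ref{S3} contains the energy inequality and two criteria for the existence of an ascending factor. The theorems are proved in Section \ref{S4}.

\section{Some consequences of the main theorems}\label{S2}

We first record how the known factorization is recovered. Let $\mathbf e$ be a standard exponential variable and $\I_{H^\pm}=\int_0^{\zeta_\pm}e^{H^\pm_t}dt$.

\begin{corollary}\label{C1}
For every $\xi$ we have $\mathbf e\times\I_\xi\eqd\I_{H^+}\times\I_{H^-}$ and $\I_\xi\eqd\I_{H^-}\times X(0)$, where $X$ is the ascending factor of $(\phi_+,\exp)$. If $\mu_+\in\mathcal P$, then $X(0)\eqd\I_Y$.
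\end{corollary}

Theorem \ref{T1} also applies to generalized exponential functionals, which give the stationary laws of generalized Ornstein--Uhlenbeck processes, and to perpetuities of random walks. No moment condition is needed.

\begin{corollary}\label{C2}
Let $A$ be one of the following variables, and assume that it is a.s.\ finite.
\begin{enumerate}
\item $A=\int_0^\zeta e^{\xi_{t-}}d\eta_t$, where $\eta$ is a subordinator independent of $(\xi,\zeta)$. Put $V(x)=-\log\E[\exp(-e^x\eta_1)]$.
\item $A=\sum_{n\geq0}B_ne^{S_n}$, where $S$ is a random walk from $0$ drifting to $-\infty$ and the $B_n\geq0$ are i.i.d.\ and independent of $S$. Put $V(x)=1/\E[\exp(-e^xB_0)]-1$, and let $\xi$ be the unkilled process which makes the steps of $S$ at rate one.
\end{enumerate}
Then $\E[e^{-\lambda A}]=\E[\J_V(H^+,\log\lambda+H^-)]$ for all $\lambda>0$.
\end{corollary}

We turn to identities in law with jumps of both signs. The first exponent below is the ascending exponent of the hypergeometric processes of \cite{KP}. The second includes the tempered stable exponents.

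\begin{corollary}\label{C3}
Let $\alpha\in(0,1]$, let $\gamma,\gamma_i,\alpha_i>0$ with $\sum_i\alpha_i\leq1$, and suppose that either
\[-\phi_+(-s)=\frac{\Gamma(s+\gamma+\alpha)}{\Gamma(s+\gamma)}\quad\text{and}\quad\beta\geq\alpha,\]
or
\[-\phi_+(-s)=\prod_{i=1}^l(s+\gamma_i)^{\alpha_i}\quad\text{and}\quad\beta\geq1+\max_i\gamma_i-\min_i\gamma_i.\]
Then \eqref{law} holds for $V(x)=e^{\beta x}\prod_{j=1}^n(1+c_je^x)^{p_j}$, whatever $c_j,p_j>0$, and for every $\xi$ with this ascending exponent. Every $\phi_-$ with $\mu_-\in\mathcal P$ is the descending exponent of such a process.
\end{corollary}

Finally, the mechanism $\psi(\theta)=\theta^2$ gives a factorization for the inverse square.

\begin{corollary}\label{C4}
Suppose that $\phi_+(z)=z-\gamma$. Let $\Lambda$ be the Feller diffusion with generator $w\,d^2/dw^2$, started at $\gamma$ and independent of $(H^-,\zeta_-)$. Then, for every $r>0$, with $1/0=\infty$,
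\[\int_0^\zeta\frac{dt}{\max(r-\xi_t,0)^2}\eqd\int_0^{\zeta_-}\frac{dt}{(r-H^-_t)^2\,\Lambda_{1/(r-H^-_t)}}.\]
\end{corollary}

\section{Some results on Riemann functions and time-changed subordinators}\label{S3}

\begin{lemma}\label{energy}
Let $V:\R\to[0,\infty)$ be non-decreasing. Let $b$ be a non-increasing path on $[0,T)$ such that $\int_0^TV(y+b_t)dt<\infty$ for all $y$. Then $\E[\J_V(H^+,b)^2]\leq1$.
\end{lemma}

\begin{proof}
By the bound after \eqref{J} and Fatou's lemma, we may assume first that $T<\infty$ and then, replacing $V$ by $V+\varepsilon$, that $\inf V>0$. Fix the path $H^+$ and put $m(s,t)=V(H^+_s+b_t)$. Let $u(s,t)$ be the series \eqref{J} for $H^+$ restricted to $[0,s)$ and $b$ restricted to $[0,t)$. Singling out the pair $(s_n,t_n)$ gives
\[u(s,t)=1-\int_0^tp(s,t')\,dt',\qquad p(s,t)=\int_0^sm(s',t)u(s',t)\,ds'.\]
Hence, for every $S<\infty$,
\[\int_0^S\big(1-u(s,T)^2\big)ds=\int_0^T\!\!\int_0^S2up\,ds\,dt=\int_0^T\!\!\int_0^S\frac{\partial_s(p^2)}{m}\,ds\,dt.\]
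For fixed $t$, the function $1/m(\cdot,t)$ is positive, bounded and non-increasing. On $[0,S]$ it is therefore a.e.\ a positive mixture of indicators of intervals $[0,s]$. Since $\int_0^s\partial_s(p^2)=p(s,t)^2$, the inner integral is non-negative. Thus $\int_0^Su(s,T)^2ds\leq S$. Integrating against $k_+^2e^{-k_+S}dS$ gives $\int_0^\infty k_+e^{-k_+s}u(s,T)^2ds\leq1$. The left side is $\E[\J_V(H^+,b)^2\mid H^+]$.
\end{proof}

By the lemma, almost sure convergence of variables of this form implies convergence in $L^1$. We use this without further comment.

For the rest of the section, $V\in\V$. Given $\y=(y_1\geq\dots\geq y_n)$ and $\theta\in[0,\infty)^n$, define $0=\sigma_0\leq\sigma_1\leq\dots\leq\sigma_n<\infty$ and $F_\y$ by
\begin{equation}\label{F}
\int_{\sigma_{j-1}}^{\sigma_j}V(y_j+H^+_s)\,ds=\theta_j,\qquad F_\y(\theta)=\P(\sigma_n<\zeta_+)=\E\big[e^{-k_+\sigma_n}\big].
\end{equation}
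The function $F_\y(\theta)$ is jointly continuous in $(\y,\theta)$. Setting $\theta_j=0$ amounts to deleting $y_j$.

\begin{proposition}\label{crit}
\begin{enumerate}
\item A measurable $(0,\infty)$-valued process $X$ is an ascending factor if and only if, for all $\y$ and $\theta$,
\begin{equation}\label{lap}
\E\Big[\exp\Big(-\sum_j\frac{\theta_j}{X(y_j)}\Big)\Big]=F_\y(\theta).
\end{equation}
\item An ascending factor exists if and only if each $F_\y$ is the Laplace transform of a probability measure on $[0,\infty)^n$.
\item Every ascending factor satisfies \eqref{law}, for every $\xi$ with ascending exponent $\phi_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $H^+$ and $\zeta_+$. For bounded Borel $g$ on $[0,\zeta_+)$ put
\[L_jg(s)=\int_s^{\zeta_+}V(y_j+H^+_r)g(r)\,dr,\qquad\Sigma^j_\theta g(s)=g(s')\one_{\{s'<\zeta_+\}},\]
where $s'$ is given by $\int_s^{s'}V(y_j+H^+_r)dr=\theta$. The semigroup $\Sigma^j$ vanishes for large $\theta$, and $L_j=\int_0^\infty\Sigma^j_\theta d\theta$. So $L_j^m=\int_0^\infty\frac{\theta^{m-1}}{(m-1)!}\Sigma^j_\theta\,d\theta$ and $\|L_j^m\|\leq C^m/m!$. For every $c>0$ it follows that
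\begin{equation}\label{res}
\int_0^\infty c^{-1}e^{-t/c}e^{-tL_j}\,dt=\sum_{m\geq0}(-cL_j)^m=\int_0^\infty ce^{-c\theta}(1-\Sigma^j_\theta)\,d\theta.
\end{equation}
Let $b$ take the values $y_1,\dots,y_n$ for durations $t_1,\dots,t_n$. Then \eqref{J} reads $\J_V(H^+,b)=e^{-t_1L_1}\cdots e^{-t_nL_n}1(0)$. Call its expectation $\Phi_\y(t)$. Also $\Sigma^1_{\theta_1}\cdots\Sigma^n_{\theta_n}1(0)=\one_{\{\sigma_n<\zeta_+\}}$. We apply \eqref{res} to each factor and take expectations, Fubini's theorem being justified by Lemma \ref{energy}. For all $c_j>0$ this gives
\[\int\Phi_\y(t)\prod_jc_j^{-1}e^{-t_j/c_j}\,dt=\int\sum_{D\subset\{1,\dots,n\}}(-1)^{|D|}F_\y(\theta\one_D)\prod_jc_je^{-c_j\theta_j}\,d\theta.\]
The same relation holds when $\Phi_\y(t)$ is replaced by $\E[\exp(-\sum t_jX(y_j))]$ and $F_\y$ by the left side of \eqref{lap}, because both sides then equal $\E\prod_j(1+c_jX(y_j))^{-1}$. All four functions are bounded and continuous. By uniqueness of Laplace transforms, \eqref{lap} implies \eqref{af}. Conversely, \eqref{af} implies that the two alternating sums agree, and \eqref{lap} follows by induction on $n$.

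(2) Necessity is clear from (1). Conversely, the measures are consistent, so they are the finite-dimensional laws of a process $Z$. We have $Z_y>0$ a.s., since $F_y(\theta)\to0$ as $\theta\to\infty$. The continuity of $F$ and the relation $F_{(y,y)}(\theta_1,\theta_2)=F_y(\theta_1+\theta_2)$ show that $Z$ is continuous in probability. Hence it has a positive measurable version, and we take $X=1/Z$.

(3) As in (2), $X$ is continuous in probability. Fix $x_0$ and put $N=1-e^{-1/X(x_0)}>0$. For $y<x_0$, \eqref{lap} and Tonelli's theorem give
\[\E[NX(y)]=\int_0^\infty\big(F_{(x_0,y)}(0,\theta)-F_{(x_0,y)}(1,\theta)\big)d\theta=\E\int_0^{\sigma\wedge\zeta_+}V(y+H^+_s)\,ds,\]
where $\int_0^\sigma V(x_0+H^+_s)ds=1$. This is at most $1$ and continuous in $y$. By Scheff\'e's lemma, $y\mapsto NX(y)$ is continuous in $L^1$ on $(-\infty,x_0)$.

Let $b$ be bounded and non-increasing on $[0,T)$, with $T<\infty$. Put $b^{(m)}=\lfloor mb\rfloor/m$ and take $x_0>b_0$. Then $N\int_0^TX(b^{(m)}_t)dt\to N\int_0^TX(b_t)dt$ in $L^1$, while $\J_V(H^+,b^{(m)})\to\J_V(H^+,b)$ a.s. So \eqref{af} holds for $b$. Increasing the time interval, we obtain \eqref{af} for every $b$ as in Lemma \ref{energy}. Now condition on $(H^-,\zeta_-)$ and take $b_t=x+H^-_{t/\lambda}$ for $t<\lambda\zeta_-$. Then $\J_V(H^+,b)=\J_{\lambda V}(H^+,x+H^-)$. By Theorem \ref{T1}, whose proof does not use the present proposition, the two sides of \eqref{law} have the same Laplace transform.
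\end{proof}

The next criterion involves positive kernels only. For $W\in\V$ let $B_Wg=\U_+(Wg)$. Let $\Cc_W$ be the set of finite functions $g$ which can be written, for every $m\geq0$, as $g=B_W^mg_m$ with $g_m:\R\to[0,\infty]$ Borel. Write $V_y=V(y+\cdot)$.

\begin{proposition}\label{cone}
If $1\in\Cc_{V_{y'}}\subset\Cc_{V_y}$ whenever $y'\leq y$, then $(\phi_+,V)$ has an ascending factor.
\end{proposition}

\begin{proof}
Put $Q^W_\theta g(x)=\E[e^{-k_+\sigma}g(x+H^+_\sigma)]$, where $\int_0^\sigma W(x+H^+_s)ds=\theta$. By the strong Markov property, $Q^W$ is a semigroup and
\begin{equation}\label{FQ}
F_\y(\theta)=Q^{V_{y_1}}_{\theta_1}\cdots Q^{V_{y_n}}_{\theta_n}1(0).
\end{equation}
A change of variable gives $B_W=\int_0^\infty Q^W_\theta d\theta$. Hence, for $g\in\Cc_W$,
\[Q^W_\theta g=B_W^mQ^W_\theta g_m,\qquad g=Q^W_\theta g+B_W^m\int_0^\theta Q^W_rg_{m+1}\,dr.\]
So $Q^W_\theta$ and $1-Q^W_\theta$ preserve $\Cc_W$. Taking the difference $F_\y(\theta)-F_\y(\theta+he_j)$ in the $j$th variable inserts the factor $1-Q_h^{V_{y_j}}$ in the $j$th place of \eqref{FQ}. Reading \eqref{FQ} from right to left and using the hypothesis, we see that all iterated differences of this kind are non-negative. A continuous function on $[0,\infty)^n$ with this property is the Laplace transform of a finite measure \cite[Chapter 4]{BCR}. Since $F_\y(0)=1$, Proposition \ref{crit}(2) applies.
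\end{proof}

\section{Proof of the main theorems}\label{S4}

We shall use the Feynman--Kac resolvent identity twice. Let $\tau$ be $\zeta$, or the minimum of $\zeta$ and the hitting time of a fixed level by $x+\xi$. Suppose that $A_t=\int_0^tV(x+\xi_s)ds$ is finite for $t<\tau$. Put $Gg(x)=\E\int_0^\tau g(x+\xi_t)dt$ and $Rg(x)=\E\int_0^\tau e^{-A_t}g(x+\xi_t)dt$. The relation $1-e^{-A_t}=\int_0^te^{-A_s}dA_s$ and the Markov property give
\begin{equation}\label{fk}
Gg=Rg+R(VGg),\qquad g\geq0.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Assume \eqref{H}. Then a.s.\ $\int_0^{\zeta_-}V(y+H^-_t)dt<\infty$ for all $y$. So the series converges, and the $L^2$ bound follows from Lemma \ref{energy}.

\emph{The case $q>0$.} Suppose first that $V$ is bounded. Let $g(x)$ be the right side of \eqref{mainf}, so that $|g|\leq\|f\|_\infty$. Singling out the pair $(s_1,t_1)$ in \eqref{J} gives
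\[\J_V(a,b)=1-\int_0^S\!\!\int_0^TV(a_s+b_t)\,\J_V(a_{s+\cdot},b_{t+\cdot})\,dt\,ds.\]
Insert this in the definition of $g$, and apply the Markov property of the two killed ladder processes at times $s$ and $t$. The $L^2$ bound holds for every starting point, so Fubini's theorem applies. Since $\E[f(x+H^+_{\zeta_+}+H^-_{\zeta_-})]=q\,\U_+\U_-f(x)$, we obtain
\[g=\U_+\U_-(qf-Vg)=\U(qf-Vg).\]
With $\tau=\zeta$, identity \eqref{fk} extends by linearity to bounded functions. It gives $g=R(qf-Vg)+R(Vg)=qRf$, which is \eqref{mainf}. For unbounded $V$, apply this to $V\wedge n$. The variables on both sides are a.s.\ equal to those for $V$ when $n$ is large, so we may let $n\to\infty$. This argument uses nothing about $H^\pm$ beyond \eqref{wh}.

\emph{The case $q=0$.} Let $(H',\zeta')$ be an independent copy of $(H^+,\zeta_+)$. The process $\xi_t+H'_{\varepsilon t}$, killed at $\zeta'/\varepsilon$, has exponent $\Psi+\varepsilon\phi_+=-\phi_+(\phi_--\varepsilon)$. By the first case, $A^\varepsilon=\int_0^{\zeta'/\varepsilon}V(x+\xi_t+H'_{\varepsilon t})dt$ satisfies
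\[\E\big[e^{-\lambda A^\varepsilon}\big]=\E\big[\J_{\lambda V}\big(H^+,x+H^-|_{[0,\mathbf e/\varepsilon)}\big)\big]\longrightarrow\E\big[\J_{\lambda V}(H^+,x+H^-)\big]\quad\text{as }\varepsilon\to0.\]
Since $A^\varepsilon\geq\int_0^{\zeta'/\varepsilon}V(x+\xi_t)dt$, the limit is at most $\E[e^{-\lambda\I^V_\xi(x)}]$. It also tends to $1$ as $\lambda\to0$. Hence $\I^V_\xi(x)<\infty$ a.s., and by monotonicity this holds for all $x$ simultaneously. Right-continuity of $V$ and domination by $V(x+H'_{\zeta'}+\xi_t)$ now give $A^\varepsilon\to\I^V_\xi(x)$ a.s. This proves \eqref{main}.

\emph{Necessity of \eqref{H}.} The function $h(y)=\E[e^{-\I^V_\xi(y)}]$ is non-increasing, and $\U(Vh)\leq1$ by the Markov property. Suppose that $h(x)>0$ for some $x$. Evaluating at $x-1$ and using \eqref{pot}, we find
\[h(x)\,\U_+\one_{[0,1]}(0)\,\U_-V(x-1)\leq1.\]
So $\U_-V$ is finite on $(-\infty,x-1]$. For $y>x-1$, stopping $y+H^-$ when it passes below $x-1$ gives $\U_-V(y)\leq V(y)\,\U_-\one_{[x-1,y]}(y)+\U_-V(x-1)<\infty$. \qed

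\subsection{Proof of Theorem \ref{T2}(1) in the cases E and SD}
By Proposition \ref{crit}, only the existence of an ascending factor has to be proved. The case \textbf{CB} is treated in Section \ref{SCB}.

\subsubsection{The case \textbf{E}}
The cone $\Cc_{V_y}$ does not depend on $y$. It contains $1$, because $B_V$ maps $e^{-(m+1)\beta x}$ to $ce^{-m\beta x}/|\phi_+(-m\beta)|$ for all $m\geq0$. So Proposition \ref{cone} applies. Moreover $F_\y(\theta)=F_0(\sum_j\theta_je^{-\beta y_j})$, and hence we may take
\begin{equation}\label{Xexp}
X(y)=X(0)e^{\beta y}.
\end{equation}

\subsubsection{The case \textbf{SD}}
The partial fraction expansion of $\Gamma'/\Gamma$ turns \eqref{sd} into
\[\log\frac{\phi_+(-s)}{\phi_+(0)}=\int_0^\infty\Big(\frac1t-\frac1{s+t}\Big)\sum_{n\geq0}\varrho(t-n)\,dt.\]
The sum lies in $[0,1]$. By \cite[Theorem 6.10]{SSV}, every admissible $\varrho$ therefore defines a complete Bernstein function. In particular $\mu_+\in\mathcal P$.

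\emph{Step 1: a commutation property.} We work with $[0,\infty]$-valued functions of $r=e^x$, and identify a function with the operator of multiplication by it. Let $\tau_ug(r)=g(r+u)$. Let
\[\W^\alpha=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}\tau_u\,du\quad(\alpha>0),\qquad\W^0=1,\]
be the Weyl fractional integrals. Let $\mathfrak H$ be the set of kernels $\int e^{-pr}\tau_u\,\pi(dp,du)$, where $\pi$ is a countable sum of finite measures on $[0,\infty)^2$. This set is stable under composition and mixing. It contains every $\W^\alpha$ and every completely monotone function.

Call a positive kernel $K$ \emph{good} if for each $P\in\mathfrak H$ there is $P'\in\mathfrak H$ with $PK=KP'$. Products of good kernels are good. The kernel $\W^\alpha$ is good: it commutes with $\tau_u$, and writing $e^{-pr}=e^{pu}e^{-p(r+u)}$ and expanding $e^{pu}$ gives
\[e^{-pr}\,\W^\alpha=\W^\alpha\Big(\sum_{j\geq0}\frac{\Gamma(\alpha+j)}{\Gamma(\alpha)\,j!}\,p^j\,\W^j\Big)e^{-pr}.\]
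A positive function $\omega$ such that $(\log\omega)'$ is completely monotone is good as well. Indeed,
\[e^{-pr}\tau_u\,\omega=\omega\,\frac{\omega(r+u)}{\omega(r)}\,e^{-pr}\tau_u,\]
and the ratio is the exponential of a completely monotone function of $r$, hence is completely monotone. In both cases the formula is measurable in $(p,u)$ and can be integrated against $\pi$. Examples of such $\omega$ are $r^a$ with $a\geq0$ and, since self-decomposable laws are infinitely divisible, $1/\ell(e^yr)$.

\emph{Step 2: $\varrho$ is the indicator of $\bigcup_{i=1}^l[a_i,b_i)$}, where $\gamma\leq a_1<b_1\leq a_2<\dots<b_l\leq\gamma+\beta$. The kernel $r^a\W^{b-a}r^{-b}$ is a multiplicative convolution with a finite measure on $[1,\infty)$. By the beta integral, it multiplies $r^{-s}$ by $\Gamma(s+a)/\Gamma(s+b)$. The kernel $\U_+$ is of the same type, and it multiplies $r^{-s}$ by $c^{-1}\prod_i\Gamma(s+a_i)/\Gamma(s+b_i)$. Hence $\U_+=c^{-1}\prod_ir^{a_i}\W^{b_i-a_i}r^{-b_i}$. It follows that $B_{V_y}=r^\gamma Kr^{-\gamma}$ with
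\[K=c^{-1}e^{\beta y}\,r^{a_1-\gamma}\,\W^{b_1-a_1}\,r^{a_2-b_1}\cdots\W^{b_l-a_l}\,r^{\gamma+\beta-b_l}\,\frac1{\ell(e^yr)}.\]
All the powers of $r$ are non-negative, so $K$ is good.

Suppose that $W\in\V$ and that $m=W/V_y$ is completely monotone in $r$. By induction on $n$, we have $(Km)^n=K^nP_n$ for some $P_n\in\mathfrak H$. Thus $B_W^n=B_{V_y}^nr^\gamma P_nr^{-\gamma}$, and so $\Cc_W\subset\Cc_{V_y}$. We use this twice. For $W(x)=e^{\beta x}$ we have $m=e^{-\beta y}\ell(e^yr)$, and the case \textbf{E} gives $1\in\Cc_{V_y}$. For $W=V_{y'}$ with $y'<y$, the function $m$ is a multiple of $\ell(e^yr)/\ell(e^{y'}r)$. This is completely monotone by the definition of self-decomposability. So Proposition \ref{cone} applies.

\emph{Step 3: general $\varrho$.} Let $m_i$ be the integral of $\varrho$ over the cell $[\gamma+i/N,\gamma+(i+1)/N)$, and put $s_i=\sum_{j\geq1}m_{i-jN}$. The hypothesis on $\varrho$ gives $s_i+m_i\leq1/N$. Let $\varrho_N$ be the indicator of the union of the intervals $\gamma+i/N+[s_i,s_i+m_i)$, taken over the cells contained in $[\gamma,\gamma+\beta]$. The integer translates of this union are disjoint, so $\varrho_N$ is admissible and Step 2 applies to it.

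As $N\to\infty$, $\varrho_N(a)da$ converges weakly to $\varrho(a)da$. So the exponents \eqref{sd} converge for all $s\geq0$. Hence the killing rates converge, and the subordinators can be coupled so as to converge a.s.\ in the Skorokhod topology. The clocks $\int_0^\cdot V(y_j+H^+_s)ds$ then converge locally uniformly to strictly increasing limits. Therefore $\sigma_n$ and $F_\y(\theta)$ converge. The limit $F_\y$ is continuous, so it is a Laplace transform. We conclude by Proposition \ref{crit}(2). \qed

\subsection{Proof of Theorem \ref{T3} and of the case CB}\label{SCB}
The branching process with mechanism $\psi$ is c\`adl\`ag and is absorbed at $0$. Its transition kernels satisfy
\begin{equation}\label{u}
\int e^{-\theta w'}P_y(w,dw')=e^{-wu_y(\theta)},\qquad u_y(\theta)=v(\chi(\theta)-y),
\end{equation}
see \cite[Chapter 12]{K}. Since $\psi(\theta)/\theta=\int_0^1\psi'(\theta s)ds$ is a Bernstein function, $\chi'=1/\psi$ is completely monotone. Hence $e^{-\gamma\chi}$ is the Laplace transform of a measure $\nu$ on $[0,\infty)$. By \eqref{u}, we have $\nu P_y=e^{\gamma y}\nu$ and $u_y(v(x+y))=v(x)$. Therefore the formula
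\[e^{\gamma x_1}\nu(dw_1)P_{x_2-x_1}(w_1,dw_2)\cdots P_{x_n-x_{n-1}}(w_{n-1},dw_n)\,e^{-v(x_n)w_n},\qquad x_1<\dots<x_n<x_*,\]
defines a consistent family of probability laws. Let $Z$ be the corresponding process and $(\mathcal F_y)$ its filtration. It is a space-time $h$-transform of the branching process. In particular it has a c\`adl\`ag version, and $0$ is absorbing.

The formula shows that, for $y+s<x_*$ and every functional $\Phi\geq0$,
\begin{equation}\label{shift}
\E\big[\Phi\big((Z_{y+a})_{a\leq0}\big)M^s_y\big]=e^{-\gamma s}\,\E\big[\Phi\big((Z_{y+s+a})_{a\leq0}\big)\big].
\end{equation}
In particular $M^s$ is a martingale with mean $e^{-\gamma s}$. For $x_*>y_1\geq\dots\geq y_n$, define $\sigma_0=0$ and $v(y_j+\sigma_j)=v(y_j+\sigma_{j-1})+\theta_j$. Then $M^{\sigma_{j-1}}_{y_j}e^{-\theta_jZ_{y_j}}=M^{\sigma_j}_{y_j}$. Conditioning successively on $\mathcal F_{y_2},\dots,\mathcal F_{y_n}$ gives
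\[\E\Big[\exp\Big(-\sum_j\theta_jZ_{y_j}\Big)\Big]=e^{-\gamma\sigma_n}.\]
Thus the martingale property determines the law of $Z$. If $x_*=\infty$, the right side is $F_\y(\theta)$ for $H^+_s=s$ and $k_+=\gamma$. By Proposition \ref{crit}, $X=1/Z$ is then an ascending factor and \eqref{cb} holds. This settles the case \textbf{CB}.

It remains to prove \eqref{cb} when $x_*<\infty$. Put $d=x_*-x$ and denote the right side of \eqref{cb} by $A(x)$. Letting $s\uparrow d$ in $M^s_x$ gives $\P(Z_x>0)=1-e^{-\gamma d}=:h_0(x)$. This is continuous in $x$. So on $\{Z_x=0\}$ the process $Z$ a.s.\ vanishes on a left neighbourhood of $x$, and $A(x)=\infty$. For $0<s<d$ and $y\leq x$,
\[\E[1-M^s_x\mid\mathcal F_y]=1-M^s_y=Z_y\int_0^sV(y+r)M^r_y\,dr.\]
This is at most $sV(y+s)Z_y$. Hence $\E[(1-M^s_x)A(x);Z_x>0]\leq s\,\U_-V(x+s)<\infty$, and $A(x)$ is finite on $\{Z_x>0\}$. Letting $s\uparrow d$ we also get
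\begin{equation}\label{surv}
\P(Z_x>0\mid\mathcal F_y)=Z_y\int_0^dV(y+r)M^r_y\,dr.
\end{equation}

Fix $\lambda>0$, and put $\Phi_y=\one_{\{Z_y>0\}}\E[e^{-\lambda A(y)}\mid Z]$ and $h(y)=\E[\Phi_y]=\E[e^{-\lambda A(y)}]$. On $\{Z_x>0\}$, the Markov property of $H^-$ gives $1-\Phi_x=\lambda\,\U_-(\Phi/Z)(x)$. Take expectations on this event, and use \eqref{surv} and then \eqref{shift}. We obtain
\[h_0(x)-h(x)=\lambda\int_0^de^{-\gamma r}\,\U_-(Vh)(x+r)\,dr.\]
The process $x+\xi$ has no positive jumps and reaches $x_*$ before $\zeta$ with probability $e^{-\gamma d}$. Let $G$ be its potential operator when it is killed there. For bounded $g$ with compact support, \eqref{pot} gives
\[Gg(x)=\U g(x)-e^{-\gamma d}\,\U g(x_*)=\int_0^de^{-\gamma r}\,\U_-g(x+r)\,dr.\]
The equality of the outer terms extends to all $g\geq0$. Hence $h_0-h=G(\lambda Vh)$. By \eqref{fk} for $\lambda V$,
\[h_0-h=R(\lambda Vh)+R\big(\lambda V(h_0-h)\big)=R(\lambda Vh_0).\]
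Let $E$ be the event that $x+\xi$ does not reach $x_*$ before $\zeta$, so that $h_0(x)=\P(E)$. The Markov property gives $R(\lambda Vh_0)(x)=\E[1-e^{-\lambda\I^V_\xi(x)};E]$. Therefore $h(x)=\E[e^{-\lambda\I^V_\xi(x)};E]$. Outside $E$, the process a.s.\ exceeds $x_*$, because its supremum has a continuous law. It then spends positive time above $x_*$, so that $\I^V_\xi(x)=\infty$. This proves \eqref{cb}. \qed

\subsection{Proof of Theorem \ref{T2}(2)}
Let $X$ be an ascending factor and $Z_y=1/X(y)$. The function $v(x)=\int_{-\infty}^xV$ is a $C^1$ bijection from $\R$ onto $(0,\infty)$. Let $\chi$ be its inverse, and define $u_y$ for $y>0$ as in \eqref{u}. By \eqref{lap},
\[\E\big[e^{-\theta_1Z_{x+y}-\theta_2Z_x}\big]=\exp\Big(\gamma x-\gamma\chi\big(\theta_2+u_y(v(x+y)+\theta_1)\big)\Big).\]
Take $\theta_1=0$ and let $x$ vary. We see that $e^{-\gamma\chi}$ is the Laplace transform of a measure $\nu$ on $(0,\infty)$, and that $\P(Z_x\in dw)=e^{\gamma x-v(x)w}\nu(dw)$. Inverting the transform in $\theta_2$ then gives, for $\nu$-a.e.\ $w$,
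\[\E\big[e^{-\theta_1Z_{x+y}}\mid Z_x=w\big]=\exp\big(wv(x)-wu_y(v(x+y)+\theta_1)\big).\]
This holds first for rational $\theta_1$, and then for all $\theta_1\geq0$ by continuity. Let $x\to-\infty$ along the integers. It follows that $e^{-wu_y}$ is completely monotone on $(0,\infty)$ for $\nu$-a.e.\ $w$.

Completely monotone functions are log-convex, so $u_y$ is concave. In other words, $u_y'(v(x))=V(x-y)/V(x)$ is non-increasing in $x$. Since $V$ is not constant, this forces $V(\infty)=\infty$. Hence $\chi(\theta)/\theta\to0$ as $\theta\to\infty$, so $\nu$ charges every interval $(0,\varepsilon)$. We may thus let $w\to0$ in the Bernstein functions $(1-e^{-wu_y})/w$. This shows that $u_y$ is a Bernstein function.

Put $\psi_y(\theta)=(\theta-u_y(\theta))/y$. Since $u_y'\leq1$, the derivative $\psi_y'$ is a Bernstein function. As $y\to0$, the convex functions $\psi_y$ converge pointwise to $\psi=V\circ\chi$. So their derivatives converge outside a countable set. Being concave, the derivatives then converge locally uniformly on $(0,\infty)$. Hence $\psi'$ is a Bernstein function. Finally $\psi(0+)=0$ and $V=\psi(v)$. \qed

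\subsection{Proof of Theorem \ref{T2}(3)}
Part (2), applied with $\mu_+=0$, shows that $V$ is smooth and that $g:=V'/V=\psi'(v)>0$. If $\psi'$ is constant, then $V$ is an exponential. Otherwise the Bernstein function $\psi'$ is strictly increasing, and so is $g$. We show that this is impossible.

Take $\delta_+=0$, $\mu_+(du)=\varepsilon\one_{(0,2)}(u)du$ and $k_+=1-2\varepsilon$, with $\varepsilon$ small. Let $X$ be an ascending factor. Put $\y=(0,-1)$, $Z_j=1/X(y_j)$, and $w_j(r)=1/V(y_j+r)$ for $r\geq0$. The functions $w_j$ are bounded and strictly decreasing. On bounded functions on $[0,\infty)$, the semigroups in \eqref{FQ} have the bounded generators $-w_j(1-\varepsilon N)$, where $Nf(r)=\int_0^2f(r+u)du$. So $F=F_\y$ is entire. On $(i\R)^2$ it is the Fourier transform of the law of $(Z_1,Z_2)$, and hence $|F|\leq1$ there.

Duhamel's expansion gives $F=\sum_l\varepsilon^lF_l$. Here $F_l(\theta)$ is the integral of
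\begin{equation}\label{dy}
\sum_{m=0}^lE_1(\theta_1;r_0,\dots,r_m)\,E_2(\theta_2;r_m,\dots,r_l)
\end{equation}
over $0=r_0<r_1<\dots<r_l$ with all increments less than $2$, and
\[E_j(\theta;r_0,\dots,r_m)=\prod_{k<m}w_j(r_k)\ \sum_{k=0}^m\frac{e^{-\theta w_j(r_k)}}{\prod_{k'\neq k}\big(w_j(r_{k'})-w_j(r_k)\big)}.\]
Up to sign, the last sum is a divided difference of $w\mapsto e^{-\theta w}$. For imaginary $\theta$ it is therefore at most $|\theta|^m/m!$ in modulus. So on $(i\R)^2$ both \eqref{dy} and $F_l$ are bounded by $(C|\theta|)^l/l!$. Treating the cases $\varepsilon|\theta|\leq1$ and $\varepsilon|\theta|>1$ separately, we get
\[|F-F_0-\varepsilon F_1-\varepsilon^2F_2|\leq C'\varepsilon^3|\theta|^3\quad\text{on }(i\R)^2.\]
Let $\varphi\in C_c^\infty(\R^2)$. By Fourier inversion, $\E[\varphi(Z_1,Z_2)]$ is obtained, up to $O(\varepsilon^3)$, from $F_0+\varepsilon F_1+\varepsilon^2F_2$ by replacing each exponential $e^{-\theta_1w_1(r_k)-\theta_2w_2(r_{k'})}$ in \eqref{dy} by $\varphi(w_1(r_k),w_2(r_{k'}))$.

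Fix $c_0\in(2,3)$. Take $\varphi\geq0$, positive at $(w_1(0),w_2(c_0))$, and supported so close to this point that $\varphi(w_1(r),w_2(r'))\neq0$ forces $r'-r>2$. Among the terms with $l\leq2$, only those with $l=2$ and $(k,k')=(0,2)$ survive. Write $r_1=u$, $r_2=c$ and
\[a(u)=\frac{V(c-1)}{V(c-1)-V(u-1)},\qquad b(u)=\frac{V(u)}{V(u)-V(0)}.\]
The terms $m=0,1,2$ of \eqref{dy} contribute the coefficients $a(0)a(u)$, $-a(u)b(u)$ and $(b(u)-1)b(c)$ respectively. Thus
\begin{gather*}
\E[\varphi(Z_1,Z_2)]=\varepsilon^2\int_2^4\varphi(w_1(0),w_2(c))D(c)\,dc+O(\varepsilon^3),\\
D(c)=\int_{c-2}^2\big(a(0)a(u)-a(u)b(u)+(b(u)-1)b(c)\big)\,du.
\end{gather*}
The left side of the first line is non-negative, and $D$ is continuous. Letting $\varepsilon\to0$ and then shrinking the support of $\varphi$, we conclude that $D\geq0$ on $(2,3)$.

On the other hand, uniformly in $c\in[2,3]$ and $u\in(0,c)$,
\[b(u)=\frac1{u\,g(0)}+O(1),\qquad a(u)=\frac1{(c-u)\,g(c-1)}+O(1).\]
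Moreover $a$ is smooth near $0$ and $b$ is smooth near $c$. Hence, as $c\downarrow2$,
\[D(c)=\big(b(c)-a(0)\big)\Big(\frac1{g(0)}-\frac1{g(c-1)}\Big)\log\frac1{c-2}+O(1).\]
At $c=2$ the second factor is positive. The first is negative, because $V(0)/V(2)<V(-1)/V(1)$ by strict log-convexity. So $D(c)\to-\infty$, a contradiction. \qed

\section{Proof of the corollaries}\label{S5}

\subsection{Corollary \ref{C1}}
For $V=\exp$ the integrand in \eqref{J} splits, and $\J_{\lambda V}(H^+,H^-)=J_0(2\sqrt{\lambda\I_{H^+}\I_{H^-}})$, where $J_0$ is the Bessel function. Also $e^{-\lambda r}=\E[J_0(2\sqrt{\lambda r\mathbf e})]$. By \eqref{main}, the variables $\mathbf e\times\I_\xi$ and $\I_{H^+}\times\I_{H^-}$ have the same Hankel transform, and hence the same law. The second identity is \eqref{law} combined with \eqref{Xexp}. If $\mu_+\in\mathcal P$, then $Y$ exists \cite[Lemma 4.3]{PPS}, and its ladder exponents are $\phi_+$ and $-z$. The second identity, applied to $Y$, gives $\I_Y\eqd X(0)$.

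\subsection{Corollary \ref{C2}}
In case (1), conditioning on $(\xi,\zeta)$ gives $\E[e^{-\lambda A}]=\E[\exp(-\I^V_\xi(\log\lambda))]$. In case (2), both of these quantities equal $\E\prod_n(1+V(\log\lambda+S_n))^{-1}$. They are positive because $A<\infty$, so \eqref{H} holds by the last assertion of Theorem \ref{T1}. Now apply \eqref{main}.

\subsection{Corollary \ref{C3}}
Take $\varrho=\one_{[\gamma,\gamma+\alpha)}$ in the first case. In the second, take $\varrho=\sum_i\alpha_i\one_{[\gamma_i,\gamma_i+1)}$ and $\gamma=\min_i\gamma_i$. The function $\ell(r)=\prod_j(1+c_jr)^{-p_j}$ is the Laplace transform of a sum of independent gamma variables, which is self-decomposable. So \textbf{SD} holds. We saw that $\mu_+\in\mathcal P$. The last assertion therefore follows from Vigon's theorem \cite{Vig} that $-\phi_+\phi_-$ is a L\'evy exponent, with ladder exponents $\phi_\pm$, whenever $\mu_\pm\in\mathcal P$.

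\subsection{Corollary \ref{C4}}
Take $\psi(\theta)=\theta^2$ and $\chi(\theta)=-1/\theta$. Then $x_*=0$, and $v(y)=-1/y$ and $V(y)=y^{-2}$ for $y<0$. The diffusion $\Lambda$ is the branching process with this mechanism. By \eqref{u}, for each $s>0$ the process $\exp(-\Lambda_t/(s^{-1}-t))$, $t<1/s$, is a martingale with mean $e^{-\gamma s}$. For $t=-1/y$ we have $1/(s^{-1}-t)=(v(y+s)-v(y))y^2$. So $Z_y=y^2\Lambda_{-1/y}$ is the process of Theorem \ref{T3}, and the claim is \eqref{cb} with $x=-r$.

\end{document}
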